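\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\indic}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}

\title[Inversion of the signed Ray-Knight coupling]
{A short proof of the inversion of the signed Ray-Knight coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lupu, Sabot and Tarr\`es showed that a self-interacting walk, driven by Poisson stacks on the edges, inverts the coupling of a Markov jump process with the signed Gaussian free field. We give a short, self-contained proof. If every move of their walk is left to a fair coin, time reversal becomes an identity between two explicit densities. Restoring the forced moves multiplies this identity by a power of $2$, and the same power of $2$ accounts for the resampling of the signs. One argument covers finite and infinite graphs, with or without killing.
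\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Identities between occupation times of Markov processes and squares of Gaussian fields go back to Brydges, Fr\"ohlich and Spencer \cite{BFS} and to Dynkin \cite{Dynkin}. One of them, the generalized second Ray-Knight theorem \cite{EKMRS}, says that the local times of an independent jump process carry the half-square of a Gaussian free field (GFF) pinned at $0$ to that of a GFF pinned at $\sqrt{2u}$. Le Jan \cite{LeJan} found a counterpart for loop-soups, and Lupu \cite{Lupu} extended it to a coupling that also produces the sign of the field. Its link with the FK-Ising model is explained in \cite{LW}.

To invert such a coupling is to describe the path given the final field. Sabot and Tarr\`es \cite{ST} did so when only the square of the field is given. Lupu, Sabot and Tarr\`es \cite[Theorem 9]{LST} did so for the signed field, and deduced the inversion of Lupu's coupling by applying their theorem at one vertex after another. On trees, Li and Zheng \cite{LZ} later found another approach, based on edge-crossing numbers, which extends to other loop-soup intensities. The subject of this note is a simpler proof of the theorem of \cite{LST} on general graphs.

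\medskip

The setting is as follows. The graph $(V,E)$ is simple, connected, locally finite and at most countable, and $x_0\in V$ is fixed. An edge $e=\{e_-,e_+\}$ has a conductance $W_e>0$, a vertex $x$ has a killing rate $\kappa_x\ge0$, and $\lambda_x=\kappa_x+\sum_{e\ni x}W_e$. The process $X$ starts at $x_0$, crosses each adjacent edge $e$ at rate $W_e$, and lives until the time $\zeta$ at which it is killed or explodes. We write $\ell_x(t)$ for the time it spends at $x$ before $t$. We fix $u>0$ and set $\tau_u=\inf\{t:\ell_{x_0}(t)>u\}$.

The process is assumed transient, with Green function $G$, and $g=G(x_0,x_0)$. The GFF is the centred Gaussian field with covariance $G$, and $P^a$ is its law conditioned to equal $a$ at $x_0$. We need only the following textbook facts. The restriction of $G$ to any finite set is positive definite, and
\begin{equation}\label{green}
\lambda_xG(x,z)-\sum_{y\sim x}W_{\{x,y\}}G(y,z)=\indic_{\{x=z\}}.
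\end{equation}
The total time spent at $x_0$ is exponential with mean $g$, so $\{\tau_u<\zeta\}$ has probability $e^{-u/g}$. Finally, the covariance of $P^0$ is the limit, along finite sets $\Lambda\uparrow V\setminus\{x_0\}$, of the Green function of $X$ killed outside $\Lambda$. The latter is the covariance of the field that vanishes off $\Lambda$ and has density proportional to
\begin{equation}\label{box}
\exp\Big(-\frac12\sum_{x\in\Lambda}\lambda_x\psi_x^2
+\sum_{e\subset\Lambda}W_e\psi_{e_-}\psi_{e_+}\Big).
\end{equation}

\medskip

The proof in \cite{LST} begins with a finite graph without killing. It sums out the signs, reverses time under an infinite reference measure, and identifies the inverting process as a Doob transform by conjugating generators. Killing is then treated by a change of conductances and of time, and infinite graphs by a limit of inverting processes.

Here we keep the signs, and we first let a fair coin decide every move of the inverting process. No cluster then enters the dynamics, so time reversal is a local computation, the same on every graph. The clusters come back through a single factor $2^b$, where $b$ counts both the forced moves of the inverting process and the clusters absorbed by that of $x_0$ in the coupling. Termination follows by comparing total masses. No generator, martingale or isomorphism theorem is used.

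Several ingredients are borrowed. The change of variables $\psi\mapsto\sqrt{\psi^2+2\ell}$ and the telescoping product of jump rates come from \cite[Sections 2 and 3]{ST}. The Poisson marks of Section \ref{sec:coupling} come from \cite[Section 4.1]{LST}. The finite-volume computation in Lemma \ref{lem:signs} is that of Edwards and Sokal \cite{ES}, and \eqref{griffiths} is a conditional form of Griffiths' first inequality. What we add is the comparison with fair coins, the two readings of $2^b$, and the mass argument that settles infinite graphs.

\medskip

Section \ref{sec:coupling} describes the coupling. Section \ref{sec:inversion} defines the inverting process and states the theorem, which is proved in Section \ref{sec:proof}.

\section{The signed Ray-Knight coupling}
\label{sec:coupling}

For $f\in\R^V$ put $J_e(f)=W_e|f_{e_-}f_{e_+}|$, and call $e$ \emph{aligned} for $f$ if $f_{e_-}f_{e_+}>0$. Let $\Pi_f$ be the product law on $\N^E$ whose coordinate $e$ is Poisson with mean $2J_e(f)$ if $e$ is aligned, and is $0$ otherwise. For $n\in\N^E$ let $\ccc(n)=\{e:n_e>0\}$.

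The \emph{clusters} of $\ooo\subset E$ are the connected components of $(V,\ooo)$, isolated vertices included. By \emph{uniform signs on the clusters of $\ooo$} we mean the random element of $\{\pm1\}^V$ that gives the sign $+1$ to the cluster of $x_0$ and independent fair signs to all other clusters.

The coupling, whose law we denote by $\Pb$, is sampled in three stages.
\begin{enumerate}
\item Take $\varphi^{(0)}$ with law $P^0$, then $m$ with law $\Pi_{\varphi^{(0)}}$, and set $\ooo(\varphi^{(0)})=\ccc(m)$.
\item Take an independent path $(X_t)_{t\le\tau_u}$, conditioned on $\tau_u<\zeta$, and set
\[
\Phi_x(t)=\sqrt{(\varphi^{(0)}_x)^2+2\ell_x(t)}.
\]
Given all this, \emph{mark} each edge $e$ at the times of an independent Poisson process on $[0,\tau_u]$ with intensity $dJ_e(\Phi(t))$. Let $n_e(t)$ be $m_e$ plus the number of crossings and marks of $e$ up to time $t$, and set $\ooo_u=\ccc(n(\tau_u))$.
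\item Take fresh uniform signs $\sigma$ on the clusters of $\ooo_u$, and set $\varphi^{(u)}=\sigma\,\Phi(\tau_u)$.
\end{enumerate}
An aligned edge thus belongs to $\ooo(\varphi^{(0)})$ with probability $1-e^{-2J_e(\varphi^{(0)})}$. One obtains $\ooo_u$ by adding the edges crossed by $X$ and, independently, each edge $e$ with probability $1-e^{J_e(\Phi(0))-J_e(\Phi(\tau_u))}$. This is the construction of \cite[Theorem 8]{LST}. We assume nothing about the law of $\varphi^{(u)}$.

\section{Inversion of the coupling}
\label{sec:inversion}

Let $\check\varphi\in\R^V$ vanish nowhere and satisfy $\check\varphi_{x_0}=\sqrt{2u}$, and let $(N_e)_{e\in E}$ be independent unit-rate Poisson point processes on $\R_+$. The inverting process $\check X$ of \cite{LST} starts at $x_0$. With $\check\ell$ denoting its local times, put
\[
\check\Phi_x(t)=\sqrt{\check\varphi_x^2-2\check\ell_x(t)},
\qquad
\check n_e(t)=\indic_{\{e\text{ aligned for }\check\varphi\}}\,
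N_e\big([0,2J_e(\check\Phi(t)))\big).
\]
The stacks $\check n_e$ can only decrease, and only on edges adjacent to $\check X$. The walker waits until one of them, say $\check n_e$, drops by one unit, and then chooses an endpoint of $e$ as its new position:
\begin{itemize}
\item if the endpoints of $e$ are still connected in $\ccc(\check n)$ after the drop, the choice is made by a fair coin;
\item otherwise the drop has split the cluster of $x_0$, and the walker is \emph{forced} to choose the endpoint that remains connected to $x_0$.
\end{itemize}
By induction $\check X$ stays in the cluster of $x_0$, so the rule makes sense. The process runs until the first time $\check T$ at which some $\check\Phi_x$ vanishes, or until the drops accumulate if that happens earlier. We say that it \emph{terminates}, and write $\ttt$ for this event, if it reaches $\check T<\infty$ after finitely many drops and $\check X_{\check T}=x_0$. On $\ttt$, let $\sigma'$ be fresh uniform signs on the clusters of $\ccc(\check n(\check T))$.

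Let $\check\Pb$ be the law of this construction when $\check\varphi$ has law $P^{\sqrt{2u}}$. Time-reversed paths are taken right-continuous.

\begin{theorem}[\textbf{Inversion of the signed coupling} \cite{LST}]
\label{thm:main}
Whether $V$ is finite or infinite, $\check\Pb(\ttt)=1$, and
\[
\Big(\varphi^{(u)},\ \big(X_t,n(t)\big)_{t\le\tau_u},\ \varphi^{(0)}\Big)
\quad\text{under }\Pb
\]
has the same law as
\[
\Big(\check\varphi,\ \big(\check X_{\check T-t},\check n(\check T-t)\big)_{t\le\check T},\
\sigma'\check\Phi(\check T)\Big)
\quad\text{under }\check\Pb.
\]
In particular $\varphi^{(u)}$ has law $P^{\sqrt{2u}}$. Given $\varphi^{(u)}=\check\varphi$, the path $(X_t)_{t\le\tau_u}$ and the pair $(\varphi^{(0)},\ooo(\varphi^{(0)}))$ are jointly distributed as $(\check X_{\check T-t})_{t\le\check T}$ and $(\sigma'\check\Phi(\check T),\ccc(\check n(\check T)))$.
\end{theorem}

\begin{remark}
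This statement contains Theorem 9 of \cite{LST}, together with Theorems 8 and 12 there. It also covers finite graphs with $\kappa\equiv0$, since adding killing at $x_0$ changes neither the pinned fields, nor the conditioned path, nor the inverting process.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We first encode both constructions in the same way. We then reverse time with fair coins, count the forced moves, and prove an inequality on the signs. The three lemmas are combined in Section \ref{sec:end}. All fields below are nonzero off $x_0$, as is almost surely the case.

\subsection{Histories}

A \emph{history} $h$ consists of a sequence $y_0,e_1,y_1,\dots,e_k,y_k$ of vertices and edges, with $k\ge0$, and of holding times $s_0,\dots,s_k>0$, such that
\[
y_0=y_k=x_0,\qquad y_{i-1},y_i\in e_i,\qquad \sum_{i:\,y_i=x_0}s_i=u.
\]
Its $i$-th event occurs at time $t_i=s_0+\dots+s_{i-1}$. It is a \emph{crossing} of $e_i$ if $y_i\ne y_{i-1}$, and a \emph{mark} on $e_i$ otherwise. Let $dh$ be the counting measure on sequences times $dt_1\cdots dt_k=ds_0\cdots ds_{k-1}$. Reading $h$ backwards gives a history $h^*$. The map $h\mapsto h^*$ preserves $dh$, because under the constraint on the holding times, replacing the coordinate $s_0$ by $s_k$ has Jacobian $\pm1$.

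Let $L_x$ be the total time that $h$ spends at $x$, and let $A=A(h)$ be the set of endpoints of $e_1,\dots,e_k$ other than $x_0$. Define $R_h\psi$ to be $\sqrt{\psi^2+2L}$ on $A\cup\{x_0\}$ and $\psi$ elsewhere. Then $R_h$ is a bijection from
\[
D_h=\{\psi:\psi_{x_0}=0,\ \psi>0\text{ on }A\}
\quad\text{onto}\quad
D'_h=\{\varphi:\varphi_{x_0}=\sqrt{2u},\ \varphi>\sqrt{2L}\text{ on }A\}.
\]

In the coupling, the crossings and marks before $\tau_u$ are a.s.\ finitely many, and they form a history $H$. A terminating run of the inverting process also has a history, in which a drop counts as a crossing if the walker moves and as a mark if it stays. Let $\check H$ be the \emph{reversal} of that history, and set
\[
\check\psi=\sign(\check\varphi)\,\check\Phi(\check T),\qquad \check m=\check n(\check T).
\]

\subsection{Time reversal with fair coins}

Let $\Q$ be defined as $\check\Pb$, except that a fair coin makes the choice at \emph{every} drop. The event $\ttt$ and the variables $\check\psi,\check m,\check H$ keep their meaning.

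\begin{lemma}\label{lem:fair}
For every measurable $F\ge0$,
\[
\E_\Q\big[F(\check\psi,\check m,\check H);\,\ttt\big]
=\E\big[F(\varphi^{(0)},m,H);\ \varphi^{(0)}>0\text{ on }A(H)\big].
\]
\end{lemma}

\begin{proof}
Fix a history $h$. The outcome $\check H=h$ is possible only if the edges $e_i$ are aligned for $\check\varphi$ and no vertex other than $x_0$ is exhausted. Since these edges form a connected graph containing $x_0$, this means that $\check\varphi\in D'_h$, and then $\check\varphi=R_h\check\psi$. So let $\psi\in D_h$ and $\varphi=R_h\psi$, and put
\[
\Delta_e=J_e(\varphi)-J_e(\psi),\qquad \epsilon_e=\sign(\varphi_{e_-}\varphi_{e_+}).
\]
Only finitely many $\Delta_e$ are nonzero. Compute $\Phi(t)=\sqrt{\psi^2+2\ell(t)}$ along $h$. While $h$ sits at $x$, the quantity $J_e(\Phi(t))$ grows at speed $W_e\Phi_y(t)/\Phi_x(t)$ if $e=\{x,y\}$, and is constant if $x\notin e$. Let
\[
w=\prod_{i\text{ crossing}}W_{e_i}\ \prod_{i\text{ mark}}\frac{d}{dt}J_{e_i}(\Phi(t))\Big|_{t=t_i}.
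\]
In either direction of time, the density of a history is the product of the rates of its events, times the exponential of minus the integrated total rate.

\smallskip
\noindent\emph{Forwards.} Given $\varphi^{(0)}=\psi$, the stacks $m$ have law $\Pi_\psi$ and are independent of $H$, whose density at $h$ is
\begin{equation}\label{forward}
p(\psi,h)=e^{u/g}\,w\,\exp\Big(-\sum_x\lambda_xL_x-\sum_e\Delta_e\Big).
\end{equation}
The factor $e^{u/g}$ comes from the conditioning on $\tau_u<\zeta$.

\smallskip
\noindent\emph{Backwards.} Work under $\Q$, given $\check\varphi=\varphi$. The process reads each $N_e$ downwards and never looks below the current level. By lack of memory, the unread parts remain independent unit-rate Poisson processes given the past. Hence, given $\check H=h$, the stacks $\check m$ have law $\Pi_\psi$. For the same reason, when the walker is at $x$, an aligned edge $e=\{x,y\}$ drops at rate $2W_e\check\Phi_y/\check\Phi_x$, and the coin splits this rate equally between crossings and marks.

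Along $h^*$, the field $\check\Phi$ is $\Phi$ run backwards. The total rate therefore integrates to $\sum_e(1+\epsilon_e)\Delta_e$, and each mark has the same rate as it had forwards. A crossing, now made from $y_i$ to $y_{i-1}$, has its forward rate multiplied by $\Phi_{y_{i-1}}(t_i)/\Phi_{y_i}(t_i)$. These ratios telescope, since $\Phi_x$ does not change between a departure from $x$ and the next return. Nothing is left at $x_0$. At any other visited vertex $x$, the last departure and the first arrival of $h$ leave $\varphi_x/\psi_x$, a ratio that equals $1$ at unvisited vertices. As reversal preserves $dh$, the density of $\check H$ at $h$, on $\ttt$, is
\begin{equation}\label{backward}
q(\varphi,h)=w\,\exp\Big(-\sum_e(1+\epsilon_e)\Delta_e\Big)\prod_{x\in A}\frac{\varphi_x}{\psi_x}.
\end{equation}

\smallskip
\noindent\emph{The fields.} Let $\Lambda$ be a finite set containing $S=A\cup\{x_0\}$ and its neighbours, and let $K$ be the inverse of $(G(x,y))_{x,y\in\Lambda}$. Under $P^a$, the field on $\Lambda\setminus\{x_0\}$ has density
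$c_\Lambda\exp\big(\frac{a^2}{2g}-\frac12\langle f,Kf\rangle\big)$,
where $f_{x_0}=a$ and $c_\Lambda$ does not depend on $a$. By \eqref{green}, the row of $K$ indexed by $x\in S$ has entry $\lambda_x$ at $x$, entry $-W_{\{x,y\}}$ at each $y\sim x$, and zeros elsewhere. Since $K$ is symmetric and $\varphi=\psi$ off $S$,
\[
\tfrac12\langle\varphi,K\varphi\rangle-\tfrac12\langle\psi,K\psi\rangle
=\sum_x\lambda_xL_x-\sum_e\epsilon_e\Delta_e.
\]
Moreover $\varphi_x\,d\varphi_x=\psi_x\,d\psi_x$ for $x\in A$. Under the substitution $\varphi=R_h\psi$ we thus have
\begin{equation}\label{fields}
P^{\sqrt{2u}}(d\varphi)
=e^{u/g}\exp\Big(-\sum_x\lambda_xL_x+\sum_e\epsilon_e\Delta_e\Big)
\prod_{x\in A}\frac{\psi_x}{\varphi_x}\ P^0(d\psi).
\end{equation}
This holds for the marginals on every such $\Lambda$, hence for the full measures on $D'_h$ and $D_h$.

\smallskip
Multiplying \eqref{backward} by \eqref{fields} and comparing with \eqref{forward} gives
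\[
q(\varphi,h)\,P^{\sqrt{2u}}(d\varphi)=p(\psi,h)\,P^0(d\psi).
\]
Multiply both sides by $\int F(\psi,m,h)\,\Pi_\psi(dm)$, and integrate over $\psi\in D_h$ and then against $dh$.
\end{proof}

\subsection{Counting the forced moves}

For a finite set $A\subset V\setminus\{x_0\}$, let $b(A,m)$ be the number of clusters of $\ccc(m)$ that meet $A$.

\begin{lemma}\label{lem:forced}
For every measurable $F\ge0$,
\[
\check\E\big[F(\check\psi,\check m,\check H);\,\ttt\big]
=\E_\Q\big[2^{b(A(\check H),\check m)}F(\check\psi,\check m,\check H);\,\ttt\big].
\]
\end{lemma}

\begin{proof}
Condition on $\check\varphi$ and on all the $N_e$. A run of either process is then determined by its successive choices of endpoints, so there are at most countably many terminating runs. Take one, with $k$ drops and $\check H=h$. Its probability under $\Q$ is $2^{-k}$.

Number the events as in $h$, that is, from the last drop to the first. Just after the drop numbered $i$, the edges with a nonempty stack form the set
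\[
\ccc_{i-1}=\ccc(\check m)\cup\{e_1,\dots,e_{i-1}\}.
\]
The run chooses $y_{i-1}$, which is joined to $x_0$ by the edges $e_1,\dots,e_{i-1}$. So whenever the rule of Section \ref{sec:inversion} forces a choice, it forces the one that this run makes.

The choice is forced exactly when $e_i$ joins two distinct clusters of $\ccc_{i-1}$. If we add $e_1,\dots,e_k$ to $\ccc(\check m)$ in this order, these are the steps at which the cluster of $x_0$ absorbs one more cluster of $\ccc(\check m)$. The cluster of $x_0$ starts as $\{x_0\}$, because $\check\Phi_{x_0}(\check T)=0$, and in the end it has absorbed exactly the clusters that meet $A(h)$. There are therefore $b=b(A(h),\check m)$ forced choices, and the run has probability $2^{-(k-b)}$ under $\check\Pb$.
\end{proof}

\subsection{An inequality for the signs}

Let $\eta=\sign(\varphi^{(0)})$, with $\eta_{x_0}=+1$, and let $\fff$ be the $\sigma$-field generated by $|\varphi^{(0)}|$ and $m$. Given $\fff$, the signs $\eta$ are uniform on the clusters of $\ccc(m)$; on general graphs this is due to Lupu \cite{Lupu}. We do not need to assume it. The following inequality suffices, because the mass argument of Section \ref{sec:end} turns it into an equality.

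\begin{lemma}\label{lem:signs}
For every finite $A\subset V\setminus\{x_0\}$, almost surely,
\[
\rho_A:=2^{b(A,m)}\,\Pb(\eta=1\text{ on }A\mid\fff)\ \ge\ 1.
\]
If $\rho_A=1$ a.s., then given $\fff$ the clusters of $\ccc(m)$ that meet $A$ carry independent fair signs.
\end{lemma}

\begin{proof}
For $B\subset A$ write $\eta_B=\prod_{x\in B}\eta_x$. We claim that
\begin{equation}\label{griffiths}
\E[\eta_B\mid\fff]\ge0.
\end{equation}
First replace $\varphi^{(0)}$ by the field $\psi$ with density \eqref{box}, where $\Lambda\supset A$. Writing $\eta_e=\eta_{e_-}\eta_{e_+}$ and $J_e=J_e(\psi)$, an edge $e\subset\Lambda$ contributes to the joint density of $(\psi,m)$ the factor
\[
e^{\eta_eJ_e}\cdot e^{-(1+\eta_e)J_e}\frac{((1+\eta_e)J_e)^{m_e}}{m_e!}
=e^{-J_e}\frac{(2J_e)^{m_e}}{m_e!}\,\indic_{\{m_e=0\text{ or }\eta_e=1\}}.
\]
The signs enter only through the constraint that they be constant on clusters. So given $(|\psi|,m)$ they are uniform on the clusters, and $\eta_B$ has conditional mean $0$ or $1$. Hence $\eta_Bf(|\psi|,m)$ has nonnegative mean for every bounded $f\ge0$ depending on finitely many coordinates. This mean involves only finitely many values of the field, whose Gaussian density converges in $L^1$ as $\Lambda\uparrow V\setminus\{x_0\}$. The inequality therefore holds for $\varphi^{(0)}$, and \eqref{griffiths} follows by the monotone class theorem.

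Now expand $\indic_{\{\eta=1\text{ on }A\}}=2^{-|A|}\sum_{B\subset A}\eta_B$. Exactly $2^{|A|-b(A,m)}$ sets $B$ meet every cluster in an even number of points, and for these $\eta_B=1$. Together they contribute $1$ to $\rho_A$, and by \eqref{griffiths} each other set contributes a nonnegative amount. If $\rho_A=1$, then $\E[\eta_B\mid\fff]=0$ for all the other sets. The conditional moments of $\eta|_A$ are then those of independent fair cluster signs, and these moments determine its law.
\end{proof}

\subsection{End of the proof}
\label{sec:end}

Lemmas \ref{lem:fair} and \ref{lem:forced} give
\begin{equation}\label{main}
\check\E\big[F(\check\psi,\check m,\check H);\,\ttt\big]
=\E\Big[2^{b(A(H),m)}\indic_{\{\eta=1\text{ on }A(H)\}}\,
F\big(\eta|\varphi^{(0)}|,m,H\big)\Big].
\end{equation}
Stages (2) and (3) of the coupling do not use $\eta$, so $\eta$ is independent of $(H,\sigma)$ given $\fff$. Taking $F=1$ and applying Lemma \ref{lem:signs}, we get
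\[
1\ \ge\ \check\Pb(\ttt)\ =\ \E[\rho_{A(H)}]\ \ge\ 1.
\]
Thus the inverting process terminates a.s., and $\rho_{A(H)}=1$ a.s.

Suppose that $A\cup\{x_0\}$ is finite and connected. The histories that tour a spanning tree of this set have $A(h)=A$, and the density $p(|\varphi^{(0)}|,h)$ of $H$ given $\fff$ is positive. So $\Pb(A(H)=A\mid\fff)>0$, and since $\rho_A$ is $\fff$-measurable, $\rho_A=1$ a.s. Such sets $A$ increase to $V\setminus\{x_0\}$. By Lemma \ref{lem:signs}, given $\fff$, the signs $\eta$ are uniform on the clusters of $\ccc(m)$.

Given $\fff$ and $H$, the weight $2^{b(A(H),m)}\indic_{\{\eta=1\text{ on }A(H)\}}$ in \eqref{main} therefore conditions the clusters that meet $A(H)$ to be positive, and leaves the other signs independent and fair. The resulting law is that of $\sigma$. Indeed, $\ooo_u$ is obtained by adding the edges of $H$ to $\ccc(m)$, which merges precisely these clusters with $x_0$ and changes no other. So \eqref{main} says that
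\begin{equation}\label{triples}
(\check\psi,\check m,\check H)\ \overset{\text{law}}{=}\ \big(\sigma|\varphi^{(0)}|,m,H\big).
\end{equation}

Given the triple on the right, $\eta$ is still uniform on the clusters of $\ccc(m)$, by the conditional independence noted above. Given the triple on the left, $\sigma'$ is uniform on the clusters of $\ccc(\check m)$ by definition. We may therefore append $\sigma'$ to the left of \eqref{triples} and $\eta$ to the right. Finally,
\[
\check\varphi=R_{\check H}\check\psi,\quad
\sigma'\check\Phi(\check T)=\sigma'|\check\psi|,
\qquad\text{while}\qquad
\varphi^{(u)}=R_H\big(\sigma|\varphi^{(0)}|\big),\quad
\varphi^{(0)}=\eta|\varphi^{(0)}|,
\]
and $(\check X_{\check T-t},\check n(\check T-t))_{t\le\check T}$ is the same function of $(\check m,\check H)$ as $(X_t,n(t))_{t\le\tau_u}$ is of $(m,H)$. This proves Theorem \ref{thm:main}. \qed

\begin{thebibliography}{10}

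\bibitem{BFS}
D.~Brydges, J.~Fr\"ohlich and T.~Spencer.
The random walk representation of classical spin systems and correlation inequalities.
\emph{Comm. Math. Phys.} 83 (1982), 123--150.

\bibitem{Dynkin}
E.~B.~Dynkin.
Gaussian and non-Gaussian random fields associated with Markov processes.
\emph{J. Funct. Anal.} 55 (1984), 344--376.

\bibitem{ES}
R.~G.~Edwards and A.~D.~Sokal.
Generalization of the Fortuin-Kasteleyn-Swendsen-Wang representation and Monte Carlo algorithm.
\emph{Phys. Rev. D} 38 (1988), 2009--2012.

\bibitem{EKMRS}
N.~Eisenbaum, H.~Kaspi, M.~B.~Marcus, J.~Rosen and Z.~Shi.
A Ray-Knight theorem for symmetric Markov processes.
\emph{Ann. Probab.} 28 (2000), 1781--1796.

\bibitem{LeJan}
Y.~Le~Jan.
\emph{Markov paths, loops and fields}.
Lecture Notes in Mathematics 2026, Springer, 2011.

\bibitem{LZ}
X.~Li and Y.~Zheng.
Inverting Ray-Knight identities on trees.
arXiv:2206.02966.

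\bibitem{Lupu}
T.~Lupu.
From loop clusters and random interlacements to the free field.
\emph{Ann. Probab.} 44 (2016), 2117--2146.

\bibitem{LST}
T.~Lupu, C.~Sabot and P.~Tarr\`es.
Inverting the coupling of the signed Gaussian free field with a loop-soup.
\emph{Electron. J. Probab.} 24 (2019). arXiv:1701.01092.

\bibitem{LW}
T.~Lupu and W.~Werner.
A note on Ising random currents, Ising-FK, loop-soups and the Gaussian free field.
\emph{Electron. Commun. Probab.} 21 (2016). arXiv:1511.05524.

\bibitem{ST}
C.~Sabot and P.~Tarr\`es.
Inverting Ray-Knight identity.
\emph{Probab. Theory Related Fields} 165 (2016), 559--580.

\end{thebibliography}
\end{document}
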